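# Compact generation of coderived categories beyond coherence, and the Positselski–Becker problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šťovíček proved that the coderived category of a locally coherent Grothendieck category is compactly generated, with compact objects $D^b(\mathrm{fp}\,\mathcal G)$. We determine the compact objects for every Grothendieck category and prove compact generation for a large non-coherent class. We then prove the stronger form of the theorem, for Positselski's coderived category, in ZFC up to size $\aleph_\omega$ and consistently in all sizes. This stronger form fails if there is a weakly compact cardinal. Hence, assuming the consistency of such a cardinal, whether the coderived categories of Positselski and Becker always coincide is independent of ZFC.

## 1. Introduction

Let $\mathcal G$ be a Grothendieck category, with category of complexes $C(\mathcal G)$, homotopy category $K(\mathcal G)$ and derived category $D(\mathcal G)$. There are two standard classes of coacyclic complexes.

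* Positselski's class $\mathcal P$ is the localizing subcategory of $K(\mathcal G)$ generated by the totalizations of short exact sequences of complexes [P1].
* Becker's class $\mathcal B$ consists of the $X$ with $\operatorname{Hom}_K(X,J)=0$ for every complex of injectives $J$ [Be].

One has $\mathcal P\subseteq\mathcal B$. Put
$$D^{P}(\mathcal G)=K(\mathcal G)/\mathcal P,\qquad D^{B}(\mathcal G)=K(\mathcal G)/\mathcal B\simeq K(\operatorname{Inj}\mathcal G).$$

### Previous results

Extending Krause's noetherian theorem [K1], Šťovíček [St, Corollary 6.13] proved that for locally coherent $\mathcal G$ the category $K(\operatorname{Inj}\mathcal G)$ is compactly generated, with compact objects $D^b(\mathrm{fp}\,\mathcal G)$. See also [K2]. Positselski and Šťovíček [PS] extended this to locally coherent abelian DG-categories.

For general $\mathcal G$, the category $K(\operatorname{Inj}\mathcal G)$ is well generated [N2]. Efimov [Ef] proved that it is dualizable when $\mathcal G$ is coherently assembled, which for a module category again means that the ring is coherent. Gillespie [Gi] proved compact generation without coherence for a different category, the derived category of absolutely clean objects.

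For $D^P$, Positselski [P2, Corollary 2.6] proved the analogue of Šťovíček's theorem over coherent rings whose fp-injective modules have finite injective dimension. This includes coherent rings of cardinality less than $\aleph_\omega$. More generally, $\mathcal P=\mathcal B$ if countable sums of injectives have finite injective dimension [P1, §3.7]. Whether $\mathcal P$ and $\mathcal B$ can ever differ is stated as an open question in the introduction of [PS].

### New results

Consider a class of objects that contains $0$ and has the two-out-of-three property for short exact sequences. Call it **Σ-thick** if it is closed under coproducts, and **lim-thick** if it is closed under direct limits.

A bounded complex $F$ is **of type $FP_\infty$** if all the functors $\operatorname{Hom}_D(F,-[n])\colon\mathcal G\to\mathrm{Ab}$ preserve direct limits (cf. [Gi], [HP]). Call $\mathcal G$ **virtually coherent** if no proper lim-thick class in $\mathcal G$ contains all objects of type $FP_\infty$.

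**Theorem A.** *Let $\mathcal G$ be any Grothendieck category.*

1. *Injective resolution identifies the full subcategory of $D^b(\mathcal G)$ of complexes of type $FP_\infty$ with the category of compact objects of $K(\operatorname{Inj}\mathcal G)$.*
2. *$K(\operatorname{Inj}\mathcal G)$ is compactly generated if and only if, for some set $S$ of such complexes, $\mathcal G$ lies in the smallest lim-thick class of complexes containing $S$ and the contractible complexes.*
3. *If $\mathcal G$ is virtually coherent, then $K(\operatorname{Inj}\mathcal G)$ is compactly generated. Its compact objects form the thick subcategory of $D^b(\mathcal G)$ generated by the objects of $\mathcal G$ of type $FP_\infty$.*

In a locally coherent category, the objects of type $FP_\infty$ are exactly the finitely presentable ones [Gi, §3]. So (3) contains Šťovíček's theorem. It also covers polynomial rings over coherent rings, and group rings of all linear or soluble groups over coherent rings (Proposition 4.4). These rings need not be coherent.

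Call an infinite cardinal $\nu$ **tame** if no cardinal $\le\nu$ is weakly inaccessible and Jensen's principle $\square_\mu$ holds for every singular cardinal $\mu<\nu$. In ZFC, every infinite $\nu\le\aleph_\omega$ is tame.

**Theorem B.** *We have $\mathcal P=\mathcal B$, so that Theorem A also holds for $D^P(\mathcal G)$, in each of the following cases.*

1. *For some tame regular $\kappa$, there is a generating set of $\mathcal G$ whose members have only $\kappa$-generated subobjects.*
2. *$\mathcal G$ is locally coherent, and a skeleton of $\mathrm{fp}\,\mathcal G$ has at most $\nu$ morphisms for some tame $\nu$.*

*If all infinite cardinals are tame, then $\mathcal P=\mathcal B$ for every Grothendieck category and every Grothendieck abelian DG-category.*

Here $V$ is $\kappa$-generated if $\operatorname{Hom}(V,-)$ preserves $\kappa$-directed unions. Thus ZFC proves $\mathcal P=\mathcal B$ for **all** rings of cardinality less than $\aleph_\omega$, and for coherent rings of cardinality $\aleph_\omega$.

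The next theorem shows that some set-theoretic hypothesis is needed.

**Theorem C.** *Let $\lambda$ be weakly compact and let $\mathcal G$ be locally coherent. Suppose that $F=\varinjlim_{\alpha<\lambda}F_\alpha$, where the $F_\alpha$ are finitely presentable and $F$ is not. Then $F$ is compact in $D^P(\mathcal G)$, the finitely presentable objects do not generate $D^P(\mathcal G)$, and $\mathcal P\ne\mathcal B$.*

For example, take the von Neumann regular ring $k^\lambda$, with $k$ a field, and let $F$ be the ideal of sequences of bounded support.

**Corollary D.** *For locally coherent $\mathcal G$, consider the assertion*

$(\ast)$ *$D^P(\mathcal G)$ is compactly generated, with compact objects $D^b(\mathrm{fp}\,\mathcal G)$.*

1. *The statements "$(\ast)$ always holds" and "$\mathcal P=\mathcal B$ for every Grothendieck category" are consistent with ZFC, if ZFC is consistent. Both are false if there is a weakly compact cardinal. If either is false, there is an inaccessible cardinal in $L$.*
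2. *If the existence of a measurable cardinal is consistent, then $(\ast)$ is independent of ZFC for modules over the single ring $\mathbb Q^{\mathbb N}$.*

## 2. Preliminaries

We use two known facts [PS, §7].

**(F1)** $\mathcal B$ is the closure of the contractible complexes under extensions and direct limits. The same holds in any Grothendieck abelian DG-category.

**(F2)** Every complex has a map to a complex of injectives with cone in $\mathcal B$.

We also use standard facts from [N1]. The quotient functor by a localizing subcategory preserves coproducts. A set of compact objects generates if and only if it generates as a localizing subcategory, and in that case its thick closure is the category of compact objects.

In an AB5 category, every lim-thick class is Σ-thick. A Σ-thick class is closed under summands, by the Eilenberg swindle. It is closed under direct limits of sequences, by the telescope sequence
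$$0\to\bigoplus X_n\to\bigoplus X_n\to\varinjlim X_n\to0.$$

Write $\sigma^{\ge m}$ for brutal truncation and $\tau^{\le m}$ for canonical truncation. Both give subcomplexes.

**Lemma 2.1.** *The Σ-thick classes in $C(\mathcal G)$ containing the contractible complexes are exactly the localizing subcategories of $K(\mathcal G)$ containing $\mathcal P$. Such a class contains all bounded below acyclic complexes. If it contains $\mathcal G$, it contains all complexes.*

*Proof.* Short exact sequences give triangles in $D^P(\mathcal G)$, so a localizing subcategory containing $\mathcal P$ is Σ-thick.

Conversely, let $\mathcal W$ be Σ-thick and contain the contractible complexes. For $f\colon X\to Y$ there is an exact sequence $0\to Y\to\operatorname{cone}f\to X[1]\to0$. These sequences show that $\mathcal W$ is closed under shifts, cones and homotopy equivalence. The totalization of a finite exact sequence of complexes has a finite filtration with contractible factors, so it lies in $\mathcal W$. Hence $\mathcal W$ contains $\mathcal P$ and all bounded acyclic complexes.

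The last two assertions follow from $X=\bigcup_m\sigma^{\ge-m}\tau^{\le m}X$. ∎

For a complex of injectives $J$, the functor $\operatorname{Hom}^\bullet(-,J)$ is exact, so $\mathcal B$ has the two-out-of-three property. Therefore **$\mathcal P$ is the smallest Σ-thick class, and $\mathcal B$ the smallest lim-thick class, containing the contractible complexes.**

## 3. From coproducts to direct limits

**Theorem 3.1.** *Let $\mathcal W$ be a Σ-thick class in an AB5 category, and let $\nu$ be tame. Then $\mathcal W$ is closed under direct limits over directed posets of cardinality at most $\nu$.*

The proof writes a long chain as an increasing union of short trees. The combinatorial lemma is a form of Todorcevic's subadditive colourings [To], and we include a proof.

Recall that a $\square_\mu$-sequence consists of closed unbounded sets $C_\beta\subseteq\beta$ of order type at most $\mu$, for the limit ordinals $\beta<\mu^+$, such that $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in C'_\beta$. Here $C'_\beta$ is the set of limit points of $C_\beta$ below $\beta$.

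**Lemma 3.2.** *Let $\mu$ be an infinite cardinal that is regular or satisfies $\square_\mu$. There are partial orders $<_i$ on $\mu^+$, for $i<\mu$, such that:*

*(a) they increase with $i$, and their union is the usual order;*

*(b) the $<_i$-predecessors of any element form a $<_i$-chain of cardinality less than $\mu$.*

*Proof.* We first choose cofinal sets $D_\beta\subseteq\beta$. Put $D_0=\emptyset$ and $D_{\alpha+1}=\{\alpha\}$. Let $\beta$ be a limit ordinal.

* If $\mu$ is regular, let $D_\beta$ be any cofinal subset of order type at most $\mu$.
* If $\mu$ is singular and $C'_\beta$ is cofinal in $\beta$, let $D_\beta=C'_\beta$.
* In the remaining case $\operatorname{cf}\beta=\omega$. Let $D_\beta$ be $C'_\beta$ followed by a cofinal $\omega$-sequence.

Define the orders by recursion on $\beta$. Let $D^i_\beta$ be the longest initial segment of $D_\beta$ that is a $<_i$-chain and has order type at most $i$. Declare
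$$\alpha<_i\beta\iff \alpha\le_i d\text{ for some }d\in D^i_\beta .$$
By induction, the predecessors of $\beta$ form a downward closed chain, and this chain increases with $i$. It is finite when $i$ is finite, and has cardinality at most $|i|$ when $i$ is infinite. This proves (b) and the first half of (a).

We show by induction on $\beta$ that each $\alpha<\beta$ satisfies $\alpha<_i\beta$ for some $i$. It suffices to show that each $d\in D_\beta$ lies in some $D^i_\beta$. The set $E=D_\beta\cap(d+1)$ has order type less than $\mu$, so we only need $E$ to be a $<_i$-chain for some $i$. If $\mu$ is regular, this follows from the induction hypothesis, since $E$ has fewer than $\mu$ pairs.

Let $\mu$ be singular. We claim that $C'_\gamma\cup\{\gamma\}$ is a $<_i$-chain whenever $\operatorname{otp}C'_\gamma\le i<\mu$. Indeed, if $\alpha<\alpha'$ lie in $C'_\gamma$, then $\alpha\in C'_{\alpha'}=C'_\gamma\cap\alpha'$, so $\alpha<_i\alpha'$ by induction on $\gamma$. Hence $C'_\gamma\subseteq D^i_\gamma$, which proves the claim.

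Now $E$ is either finite, or consists of $C'_\gamma\cup\{\gamma\}$ for some $\gamma\in C'_\beta$ followed by finitely many ordinals. By the claim and the induction hypothesis, $E$ is a $<_i$-chain for large $i<\mu$. ∎

*Proof of Theorem 3.1.* We use induction on the infinite cardinal $\lambda\le\nu$. Assume that $\mathcal W$ is closed under direct limits of size less than $\lambda$.

A directed poset of cardinality $\lambda$ is the union of a $\lambda$-indexed chain of smaller directed subposets [AR, Lemma 1.6]. So it suffices to treat $X=\varinjlim_{\alpha<\lambda}X_\alpha$ with all $X_\alpha\in\mathcal W$. For $\lambda=\omega$ use the telescope. For singular $\lambda$ pass to a shorter cofinal chain. By tameness, the remaining case is $\lambda=\mu^+$ with $\mu$ as in Lemma 3.2.

*Step 1: reduction to unions* (as in [St, Proposition 5.3]). The kernel $K_\alpha$ of the split epimorphism $\bigoplus_{\beta\le\alpha}X_\beta\to X_\alpha$ lies in $\mathcal W$. There is an exact sequence
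$$0\to\bigcup_{\alpha<\lambda} K_\alpha\to\bigoplus_{\alpha<\lambda}X_\alpha\to X\to0.$$
So we may assume that the $X_\alpha$ form a chain of subobjects of $X$.

*Step 2: colimits over trees.* Fix $i<\mu$. The height of $t$ in the tree $(\lambda,<_i)$ is the order type of its set of predecessors, and is less than $\mu$. For $\xi\le\mu$, let $Y_\xi$ be the colimit of the $X_t$ over the subposet of $(\lambda,<_i)$ of nodes of height less than $\xi$. We show by induction that $Y_\xi\in\mathcal W$, starting from $Y_0=0$.

For a node $t$, put $L_t=\bigcup_{s<_it}X_s\subseteq X_t$. This is zero or the direct limit of a chain of size less than $\lambda$. So $L_t$ and $X_t/L_t$ lie in $\mathcal W$. By its universal property, $Y_{\xi+1}$ is the pushout of
$$Y_\xi\longleftarrow\bigoplus_{\operatorname{ht}t=\xi}L_t\longrightarrow\bigoplus_{\operatorname{ht}t=\xi}X_t .$$
The right-hand arrow is a monomorphism, so there is an exact sequence
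$$0\to Y_\xi\to Y_{\xi+1}\to\bigoplus_{\operatorname{ht}t=\xi}X_t/L_t\to0 .$$
This handles successor steps. At a limit ordinal $\xi\le\mu$, the object $Y_\xi=\varinjlim_{\eta<\xi}Y_\eta$ is a direct limit of size less than $\lambda$. Hence the colimit $Y^{(i)}=Y_\mu$ over the whole tree lies in $\mathcal W$.

*Step 3.* By Lemma 3.2(a), a family of maps $X_\alpha\to Z$ is a cocone for the usual order exactly when it is a cocone for every $<_i$. Hence $X=\varinjlim_{i<\mu}Y^{(i)}$. This is a direct limit of size less than $\lambda$, so $X\in\mathcal W$. ∎

## 4. Compact objects

For a bounded complex $F$ and an arbitrary complex $X$, put
$$h^n(X)=\varinjlim_m\operatorname{Hom}_{D(\mathcal G)}\bigl(F,(\sigma^{\ge-m}X)[n]\bigr).$$

**Proposition 4.1.** *Suppose that either*

*(a) $F\in\mathcal G$, all $\operatorname{Ext}^n(F,-)$ with $n\ge0$ preserve coproducts, and $\mathcal N=\mathcal P$; or*

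*(b) $F$ is a bounded complex of type $FP_\infty$, and $\mathcal N=\mathcal B$.*

*Then $\operatorname{Hom}_{K(\mathcal G)/\mathcal N}(F,X[n])\cong h^n(X)$ naturally in $X$, and $F$ is compact in $K(\mathcal G)/\mathcal N$.*

*Proof.* Brutal truncation is exact, so $h^*$ takes short exact sequences of complexes to long exact sequences.

We have $\operatorname{Hom}_D(F,Y)=0$ when $Y$ lies in degrees higher than those of $F$. So $\operatorname{Hom}_D(F,(\sigma^{\ge-m}X)[n])$ depends only on the part of $X$ in a finite interval of degrees, determined by $F$, $m$ and $n$. Induction on the length of the interval and the five lemma show that $h^n$ preserves coproducts in case (a), and direct limits in case (b).

A contractible complex is a coproduct of two-term contractible complexes, so $h^*$ vanishes on it. The class of complexes on which $h^*$ vanishes is Σ-thick in case (a) and lim-thick in case (b). By §2 it contains $\mathcal N$. Therefore $h^0$ descends to $K(\mathcal G)/\mathcal N$, and the element $1_F\in h^0(F)$ defines a natural map
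$$\theta_X\colon\operatorname{Hom}_{K/\mathcal N}(F,X)\to h^0(X).$$

Call a complex $Y$ *adapted* if its terms are coproducts of injectives in case (a), or injective in case (b). Bounded below adapted complexes compute $\mathbf R\!\operatorname{Hom}(F,-)$. Hence $\operatorname{Hom}_K(F,Y)\to h^0(Y)$ is bijective for every adapted $Y$.

Every $X$ has a map to an adapted complex with cone in $\mathcal N$. In case (b) this is (F2). In case (a) we follow Positselski (cf. [P2, Proposition 2.1]). Take an exact sequence $0\to X\to J_0\to J_1\to\cdots$ in which each $J_p$ is a complex of injectives, and put $Y=\operatorname{Tot}^\oplus J_\bullet$. By canonical truncation in $p$, the cone of $X\to Y$ is a countable union of totalizations of finite exact sequences. So it lies in $\mathcal P$.

It follows that $\theta_X$ is surjective. Moreover, every morphism $F\to X$ in the quotient is a fraction $F\to Y\leftarrow X$ with $Y$ adapted. If $\theta_X$ kills it, then $F\to Y$ is null-homotopic. So $\theta_X$ is bijective. Since $h^0$ preserves coproducts, $F$ is compact. ∎

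**Corollary 4.2.** *If the objects of $\mathcal G$ of type $FP_\infty$ generate $D^P(\mathcal G)$, then $\mathcal P=\mathcal B$.*

*Proof.* Both cases of Proposition 4.1 apply to such an object $F$. For $X\in\mathcal B$ we get
$$\operatorname{Hom}_{D^P}(F,X[n])\cong h^n(X)\cong\operatorname{Hom}_{D^B}(F,X[n])=0.$$
So $X=0$ in $D^P(\mathcal G)$. ∎

For a direct system $(X_i)_{i\in I}$ in an AB5 category, consider the augmented bar complex
$$\cdots\to\bigoplus_{i_0<i_1}X_{i_0}\to\bigoplus_{i_0}X_{i_0}\to\varinjlim X_i\to0.\tag{1}$$
It is split exact if $I$ has a greatest element. In general it is the direct limit of the bar complexes of the subposets $I_{\le i}$, so it is exact.

**Lemma 4.3.**

*(a) The complexes lying in a given localizing subcategory of $D^B(\mathcal G)$ form a lim-thick class.*

*(b) If $C$ is compact in $D^B(\mathcal G)$, then $\operatorname{Hom}_{D^B}(C,-)\colon C(\mathcal G)\to\mathrm{Ab}$ preserves direct limits.*

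*Proof.* Given a direct system of complexes, let $H$ be the direct sum totalization of its unaugmented bar complex. The cone of $H\to\varinjlim X_i$ is a direct limit of contractible complexes, so this map is invertible in $D^B(\mathcal G)$. The columns give an exhaustive filtration $0=H_{-1}\subseteq H_0\subseteq\cdots$ of $H$ with
$$H_p/H_{p-1}=\bigoplus_{i_0<\dots<i_p}X_{i_0}[p].$$
Together with Lemma 2.1, this proves (a).

For (b), put $T_q=\operatorname{Hom}_{D^B}(C[q],-)$. These functors preserve coproducts, so the telescope gives $T_q(H)=\varinjlim_p T_q(H_p)$. The filtration is bounded below, and hence gives a convergent spectral sequence
$$E^1_{pq}=\bigoplus_{i_0<\dots<i_p}T_q(X_{i_0})\ \Longrightarrow\ T_{p+q}(H).$$
Its first differential is the bar differential. By exactness of (1), the $E^2$ page is concentrated in the column $p=0$, where it equals $\varinjlim T_q(X_i)$. The edge map is the required isomorphism. ∎

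*Proof of Theorem A.* (1) The injective resolution of a bounded complex has cone in $\mathcal P$, by Lemma 2.1. So $D^b(\mathcal G)\to D^B(\mathcal G)$ is fully faithful and corresponds to taking injective resolutions. Complexes of type $FP_\infty$ are compact by Proposition 4.1(b).

Conversely, let $C$ be compact. By Lemma 4.3(b), its identity factors through one of the bounded complexes $\sigma^{\ge-m}\tau^{\le m}C$. Since $D^b(\mathcal G)$ is idempotent complete, $C$ is isomorphic to a bounded complex. That complex is of type $FP_\infty$, by Lemma 4.3(b) and full faithfulness.

(2) Let $\mathcal W$ be the smallest lim-thick class containing $S$ and the contractible complexes. It contains $\mathcal B$. By Lemmas 2.1 and 4.3(a), it is exactly the localizing subcategory of $D^B(\mathcal G)$ generated by $S$. By Lemma 2.1, it is everything if and only if it contains $\mathcal G$. Now apply (1).

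(3) The objects of $\mathcal G$ of type $FP_\infty$ are finitely generated, so they form a set $S$ up to isomorphism. Apply the proof of (2) to $S$. ∎

Call a ring virtually coherent if its category of right modules is so.

**Proposition 4.4.** *The following rings are virtually coherent:*

1. *right coherent rings, and rings of finite weak global dimension;*
2. *$R[x]$, for $R$ virtually coherent;*
3. *$R\Gamma$, for $R$ right coherent and $\Gamma$ in Kropholler's class $\mathbf{LH}\mathfrak F$.*

Recall that $\mathbf H\mathfrak F$ is the smallest class that contains the finite groups and contains every group acting cellularly on a finite-dimensional contractible CW complex with cell stabilizers in the class. A group is in $\mathbf{LH}\mathfrak F$ if its finitely generated subgroups are in $\mathbf H\mathfrak F$. All linear groups and all soluble groups are examples [Kr]. For related results on stable module categories, see [Ke].

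*Proof.* For a ring $A$, let $\mathcal V(A)$ be the smallest lim-thick class containing the modules of type $FP_\infty$. It contains all flat modules by Lazard's theorem, and (1) follows.

Suppose $A\to A'$ is a ring map with $A'$ free as a left $A$-module. Then induction is exact and preserves direct limits and type $FP_\infty$. So it maps $\mathcal V(A)$ into $\mathcal V(A')$.

For (2), use the standard exact sequence $0\to M[x]\to M[x]\to M\to0$ of an $R[x]$-module $M$.

For (3) we use Kropholler's induction. If $\Gamma$ is finite, then $R\Gamma$ is right coherent. Suppose $\Gamma$ acts on a finite-dimensional contractible complex. Tensoring its cellular chain complex over $\mathbb Z$ with an $R\Gamma$-module $M$ gives a finite resolution of $M$ by sums of modules induced from stabilizers. This proves (3) for $\Gamma\in\mathbf H\mathfrak F$. Finally, $M=\varinjlim_H M\otimes_{RH}R\Gamma$, where $H$ runs over the finitely generated subgroups. ∎

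For instance, Theorem A(3) applies to $\mathbb Z[\mathrm{SL}_4(\mathbb Z)]$. This ring has infinite weak dimension, because the group has torsion. It is not coherent, because the group contains a product of two nonabelian free groups, and hence a finitely generated subgroup that is not of type $FP_2$.

## 5. Proof of Theorem B

**Case (1).** We adapt Grothendieck's construction of injectives. Let $\Delta^n(M)$ be the contractible complex $M\xrightarrow{1}M$ in degrees $n$ and $n+1$.

Given a complex $X$, choose monomorphisms $X^n\to E^n$ into injectives. Let $X^+$ be the pushout of
$$X\longleftarrow\bigoplus_n\Delta^n(X^n)\longrightarrow\bigoplus_n\Delta^n(E^n).$$
Then $X\to X^+$ is a monomorphism with contractible cokernel, and in degree $n$ it factors through $E^n$.

Put $X_0=X$ and $X_{\alpha+1}=X_\alpha^+$, and take unions at limit ordinals $\alpha\le\kappa$. By induction, using Theorem 3.1 at limit steps, $X_\alpha/X\in\mathcal P$ for all $\alpha\le\kappa$.

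Let $V$ be a subobject of a member $U$ of the generating set. A map $V\to X^n_\kappa$ factors through some $X^n_\alpha$ with $\alpha<\kappa$. It therefore factors through an injective, and so extends to $U$. By Baer's criterion, $X_\kappa$ is a complex of injectives.

If $X\in\mathcal B$, then $X_\kappa\in\mathcal B$, so $X_\kappa$ is contractible. Since $X_\kappa/X\in\mathcal P$, we conclude that $X\in\mathcal P$.

**Case (2).** By Lemma 2.1 and Corollary 4.2, it suffices to show that a Σ-thick class $\mathcal W\subseteq\mathcal G$ containing $\mathrm{fp}\,\mathcal G$ contains every object $M$.

Let $\mathcal S$ be a skeleton of $\mathrm{fp}\,\mathcal G$, with chosen biproducts and cokernels. For a finite set $u$ of morphisms, let $\mathcal S_u$ be the smallest additive subcategory, not necessarily full, that contains $u$ and is closed under these choices and the maps induced by their universal properties. It is countable and has cokernels, and its inclusion into $\mathcal G$ is right exact. The category $\mathcal S$ is the directed union of the $\mathcal S_u$, over an index set of size at most $\nu$.

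The $\mathcal S_u$-module $N_u=\operatorname{Hom}_{\mathcal G}(-,M)|_{\mathcal S_u}$ is a left exact functor, so it is flat [CB, §1.4].

Over a countable additive category, flat modules have projective dimension at most one. Indeed, a flat module has a filtration by pure submodules with countable flat factors. Each factor is a direct limit of a sequence of projectives, so Auslander's lemma applies.

Choose a projective resolution $0\to Q_1\to Q_0\to N_u\to0$. Since $N_u$ is flat, this sequence is a direct limit of split exact sequences. It therefore stays exact under the colimit-preserving functor $\Lambda_u\colon\operatorname{Mod}\mathcal S_u\to\mathcal G$ that extends the inclusion. The objects $\Lambda_uQ_j$ are summands of coproducts of finitely presentable objects. Hence $\Lambda_uN_u\in\mathcal W$.

The object $\Lambda_uN_u$ is the colimit of the objects $s$ over the filtered category of pairs $(s\in\mathcal S_u,\ s\to M)$. The union of these categories is $\mathcal S/M$. Thus $M=\varinjlim_u\Lambda_uN_u$, and $M\in\mathcal W$ by Theorem 3.1.

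**The last assertion.** If all infinite cardinals are tame, then every Σ-thick class is lim-thick by Theorem 3.1, and so $\mathcal P=\mathcal B$ by §2.

In a Grothendieck abelian DG-category $\mathbf A$, the class $\mathcal P\subseteq\mathcal B$ is likewise Σ-thick in the Grothendieck category $Z^0(\mathbf A)$, and it contains the contractible objects. Theorem 3.1 and (F1) give $\mathcal P=\mathcal B$. ∎

In particular, if all infinite cardinals are tame, the compact generation theorem of [PS] for locally coherent DG-categories holds for Positselski's coderived category.

## 6. Counterexamples and independence

For an uncountable regular cardinal $\lambda$, consider the following property.

**U(λ).** For any family of at most $\lambda$ functions $\lambda\to\omega$, there is an ultrafilter on $\lambda$, containing all final segments, modulo which each of the functions is constant.

**Lemma 6.1.** *U(λ) holds in each of the following situations.*

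*(a) $\lambda$ is weakly compact.*

*(b) Martin's axiom $\mathrm{MA}_\lambda$ holds, and $\lambda$ carries a proper σ-complete, σ-saturated ideal containing the bounded sets.*

*Proof.* Let $f_\xi$, for $\xi<\lambda$, be the functions.

(a) Put $t_\beta=(f_\xi(\beta))_{\xi<\lambda}$. The tree of restrictions $t_\beta|_\alpha$, for $\alpha\le\beta<\lambda$, has height $\lambda$. Its levels have size less than $\lambda$, because $\lambda$ is inaccessible. By the tree property it has a cofinal branch $g\in\omega^\lambda$. The sets $\{\beta\ge\alpha: t_\beta|_\alpha=g|_\alpha\}$ are nonempty and decrease with $\alpha$. Any ultrafilter containing them works.

(b) The sets outside the ideal form a ccc poset under inclusion. For each $\xi$, those on which $f_\xi$ is constant form a dense subset, by σ-completeness. So do those contained in a given final segment. By $\mathrm{MA}_\lambda$, some filter meets all these dense sets. Extend it to an ultrafilter on $\lambda$. ∎

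We prove Theorem C assuming only U(λ). The link between weak compactness and the vanishing or additivity of derived limits appears in [BL] and [BBM].

*Proof of Theorem C.* We first show that every $\operatorname{Ext}^n(F,-)$ preserves coproducts.

**Degree zero.** Given $F\to\bigoplus_i M_i$, its restriction to each $F_\alpha$ has only finitely many nonzero components. These finite sets of indices increase with $\alpha$. They stabilize, because $\operatorname{cf}\lambda>\omega$. So $\operatorname{Hom}(F,-)$ preserves coproducts.

**Positive degrees.** By taking coproducts of injective resolutions, it now suffices to show that $\operatorname{Ext}^n(F,M)=0$ for $n\ge1$, where $M=\bigoplus_iE_i$ and each $E_i$ is injective.

Each $F_\alpha$ is of type $FP_\infty$, so $\operatorname{Ext}^{>0}(F_\alpha,M)=0$. Hence the bar resolution (1) computes $\operatorname{Ext}^*(F,M)$. An $n$-cochain is a family
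$$c(\alpha_0,\dots,\alpha_n)\in\operatorname{Hom}(F_{\alpha_0},M)=\bigoplus_i\operatorname{Hom}(F_{\alpha_0},E_i),\qquad \alpha_0<\dots<\alpha_n<\lambda .$$

Let $c$ be a cocycle of degree $n\ge1$. For each tuple $\bar\alpha=(\alpha_0<\dots<\alpha_{n-1})$, consider the function sending $\beta>\alpha_{n-1}$ to the number of nonzero components of $c(\bar\alpha,\beta)$, and all other $\beta$ to $0$. By U(λ), choose an ultrafilter $\mathcal U$, containing the final segments, modulo which each of these functions has a constant value $N(\bar\alpha)$.

The diagonal $E_i\to\varinjlim_{A\in\mathcal U}E_i^A$ is a direct limit of monomorphisms, so it is a monomorphism. Since $E_i$ is injective, we may fix a retraction. It assigns to each family of maps $g_\beta\colon Z\to E_i$, defined for almost all $\beta$, a map $\lim_{\mathcal U}g_\beta\colon Z\to E_i$. This operation is additive, commutes with precomposition, depends only on the family modulo $\mathcal U$, and fixes constant families. Define
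$$b(\bar\alpha)_i=\lim\nolimits_{\mathcal U}\,c(\bar\alpha,\beta)_i .$$

If $b(\bar\alpha)_i\neq0$, then $c(\bar\alpha,\beta)_i\ne0$ for almost all $\beta$. This can happen for at most $N(\bar\alpha)$ indices $i$. So $b$ is an $(n-1)$-cochain with values in the coproduct $M$.

For $\beta>\alpha_n$, the cocycle identity reads
$$\sum_{j=0}^n(-1)^j\,c(\alpha_0,\dots,\widehat{\alpha_j},\dots,\alpha_n,\beta)\big|_{F_{\alpha_0}}=(-1)^n\,c(\alpha_0,\dots,\alpha_n).$$
Applying $\lim_{\mathcal U}$ in each component gives $\delta b=(-1)^nc$. Thus $c$ is a coboundary.

**Conclusion.** By Proposition 4.1(a), $F$ is compact in $D^P(\mathcal G)$. It is not finitely presentable, so by Theorem A(1) it is not compact in $D^B(\mathcal G)$. Hence $\mathcal P\ne\mathcal B$. By Corollary 4.2, $\mathrm{fp}\,\mathcal G$ does not generate $D^P(\mathcal G)$. ∎

*Proof of Corollary D.* For locally coherent $\mathcal G$, the assertion $(\ast)$ is equivalent to $\mathcal P=\mathcal B$, by Šťovíček's theorem and Corollary 4.2.

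(1) We use two theorems of Jensen (see [Je]). In $L$, the principle $\square_\mu$ holds for all uncountable $\mu$. If $0^\#$ does not exist, then $\square_\mu$ holds for all singular $\mu$, as a consequence of the covering theorem.

Take $L$, cut off at its first inaccessible cardinal if there is one. In this model all infinite cardinals are tame, so both statements hold by Theorem B. If $\lambda$ is weakly compact, both fail for the ring $k^\lambda$ by Theorem C.

If either statement fails, some cardinal is not tame. Then there is a weakly inaccessible cardinal, or $0^\#$ exists. In both cases $L$ has an inaccessible cardinal.

(2) Let $R=\mathbb Q^{\mathbb N}$. Under the continuum hypothesis $|R|=\aleph_1$, so $(\ast)$ holds by Theorem B (or already by [P2]).

For the other direction, start with a measurable cardinal $\lambda$ and force $\mathrm{MA}_\lambda$ by a ccc poset. By Prikry's theorem [Ka, §17], the null sets of the measure generate a $\lambda$-complete, σ-saturated ideal in the extension. So U(λ) holds there by Lemma 6.1(b).

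Under $\mathrm{MA}_\lambda$, every almost decreasing sequence of at most $\lambda$ infinite subsets of $\mathbb N$ has an infinite pseudo-intersection [Je]. By recursion and taking complements, there is a $\lambda$-sequence of subsets of $\mathbb N$ that is strictly increasing modulo finite sets. It gives a strictly increasing $\lambda$-chain of principal ideals in the von Neumann regular ring $\bar R=R/\mathbb Q^{(\mathbb N)}$. The union of this chain is not finitely generated. By the proof of Theorem C, there is an acyclic complex $X$ of $\bar R$-modules that is not in $\mathcal P$.

Over the von Neumann regular ring $R$, every acyclic complex is a pure acyclic complex of fp-injectives. It therefore lies in $\mathcal B$ [St, Theorem 6.12]. In particular $X\in\mathcal B$ over $R$.

The functor $-\otimes_R\bar R$ is exact and preserves coproducts, so it preserves $\mathcal P$. Since $X\otimes_R\bar R=X$, the complex $X$ is not in $\mathcal P$ over $R$. Thus $(\ast)$ fails for $R$. ∎

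Corollary D places the consistency strength of a counterexample between an inaccessible and a weakly compact cardinal. We have not determined it exactly, and we do not know whether the square principles in Theorem B can be omitted.
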